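\documentclass[twocolumn,amsmath,amssymb,prl,nofootinbib]{revtex4}

\begin{document}

\title{Fine Tuning, Sequestering, and Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a universal bound on the number of fine tunings in an infinite tower of couplings between two matter sectors. The tower is built from their stress tensors and is generated at tree level by Kaluza-Klein gravitons. For compactification to flat space on any space of non-negative Ricci curvature, all but a bounded number of its coefficients obey a lower bound set by the Kaluza-Klein scale, and their signs change only a bounded number of times. The bounds are explicit and depend only on the number of extra dimensions. For this tower, they establish the finite tuning and irreducible mixing conjectured by Heckman and Vafa, without using supersymmetry or finiteness of the landscape. We also show that sequestering fails by a derivative order polynomial in the dimension. Some exceptions are unavoidable: any one coupling can be switched off on $T^6/\mathbb{Z}_3$, and $n$ of them at once on an $n$-torus.
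\end{abstract}

\maketitle

\subsection{Introduction}

In effective field theory each operator comes with its own coefficient. An unwanted coupling between two sectors can be set to zero, and so can the next one, indefinitely. One would like to know how much of this freedom survives when the couplings are computed in a theory of gravity.

Heckman and Vafa conjectured that only a finite amount does \cite{HV}. They proposed that the number of fine tunings in flat space is bounded in terms of the dimension and the supersymmetry, and that any two sectors mix through infinitely many operators, with at least Planck strength. Their main evidence was the expected finiteness of the landscape, together with an estimate of one mixing operator in M-theory on $T^6/\mathbb{Z}_3$.

In this note we prove a quantitative form of both statements for the operators to which that estimate belongs. In a compactification to $d$ flat dimensions, Kaluza-Klein (KK) gravitons couple two sectors $A$ and $B$ through
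\begin{equation}\label{Lmix}
L_{mix}=\frac{1}{M_{pl}^{d-2}}\sum_{k\geq 1}\zeta(k)\,T^{A}_{\mu\nu}\,\Box^{k-1}\,T_B^{\mu\nu}.
\end{equation}
Working at tree level in two-derivative gravity, with an internal space of non-negative Ricci curvature, we show that \textit{the number of coefficients $\zeta(k)$ which can be made unnaturally small is bounded in terms of the dimension alone}. In one fixed vacuum it is easy to see that few of them vanish, because the lightest mass level coupling the two sectors dominates at large $k$. The point is that a single bound holds for all topologies, all values of the moduli and all positions of the sectors, including singular and collapsing limits.

Much has been learned about finiteness since \cite{HV}. There are bounds on the massless spectrum with sixteen supercharges \cite{KTV} and in 6D $(1,0)$ supergravity \cite{KVX}, a boundedness theorem for fibered Calabi-Yau threefolds \cite{EFGMS}, and a recent bound on the Hodge numbers of all strict Calabi-Yau threefolds \cite{Xu}. These results count fields or topologies. They do not limit how many higher dimension couplings can be small at one point of a non-compact moduli space. The couplings themselves are addressed in \cite{GPV,Grimm}, where tameness and bounded complexity are hypotheses. Mixing between sectors has been computed in particular classes of models (see e.g. \cite{KMS,BMMP,AMM,CMP}). Closest to us in method are the bounds on KK graviton \textit{masses} from Ricci curvature \cite{DT,DDMT}, and comparison geometry was applied to the landscape earlier in \cite{AD}. Masses alone do not suffice here, since the KK modes contribute to (\ref{Lmix}) with both signs and can cancel. To our knowledge, no uniform limit on these cancellations was known.

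We first derive (\ref{Lmix}) and state the bounds, and then prove them. After that we give examples, including vacua where tunings do occur, and close with some consequences for model building and the limits of the argument.

\subsection{Mixing and Quantum Gravity}

Consider a background $\mathbb{R}^{d-1,1}\times X$ with $d\geq3$, in Einstein frame. The vacuum equations make $X$ Ricci-flat. Massless scalars varying over $X$, such as the axio-dilaton of F-theory, add a non-negative term to the Ricci tensor. Since interacting CFTs live at singularities, we must allow singular $X$ as well.

Fix an integer $n\geq 2$. We call $X$ \textit{admissible} if it is a compact connected manifold of dimension at most $n$ with $\mathrm{Ric}\geq0$, a quotient of one by a finite group of isometries, or a measured Gromov-Hausdorff limit of these. Let $D>0$ be its diameter and $\mu$ its volume measure, normalized to $\mu(X)=1$. The operator $-\nabla^2$ has orthonormal eigenfunctions $\phi_j$ and eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$, with $\phi_0=1$. We set $M_{KK}^2=\lambda_1$.

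A sector $A$ couples to the metric through $\frac12 T_A^{\mu\nu}(x)\int h_{\mu\nu}(x,y)\,d\rho_A(y)$, where the probability measure $\rho_A$ is its profile on $X$. For a sector at a point this is a delta function. Write $\phi_j(A)=\int\phi_j\,d\rho_A$. If the sectors are conformal, their stress tensors are conserved and traceless, and source only the transverse traceless modes $h_{\mu\nu}=\sum_j h^{(j)}_{\mu\nu}\phi_j$. The $j$th mode has Lagrangian (see e.g. \cite{GRW,BE})
\begin{align}
L_j={}&-\tfrac18 M_{pl}^{d-2}\,h^{(j)}_{\mu\nu}(\lambda_j-\Box)h^{(j)\mu\nu}\nonumber\\
&+\tfrac12 h^{(j)}_{\mu\nu}\left(\phi_j(A)T_A^{\mu\nu}+\phi_j(B)T_B^{\mu\nu}\right).
\end{align}
Integrating it out gives the cross term $M_{pl}^{2-d}a_j\,T_A(\lambda_j-\Box)^{-1}T_B$, with $a_j=\phi_j(A)\phi_j(B)$. Expanding in $\Box$ and summing over $j\geq1$ yields (\ref{Lmix}), with
\begin{equation}\label{zeta}
\zeta(s)=\sum_{j\geq1}\frac{a_j}{\lambda_j^{s}}=\frac{1}{\Gamma(s)}\int_0^\infty t^{s-1}\left(K_t(A,B)-1\right)dt.
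\end{equation}
Here $K_t(x,y)=\sum_{j\geq 0}e^{-\lambda_jt}\phi_j(x)\phi_j(y)$ is the heat kernel, and $K_t(A,B)$ is its average over $\rho_A$ and $\rho_B$. The estimates below show that the sum converges absolutely for $s>n/2$. For separated sectors the integral converges for all $s>0$, and it defines $\zeta(s)$ there.

The $k=1$ term is the familiar virtual graviton operator \cite{GRW,GS}. No other bulk field can cancel (\ref{Lmix}) at tree level, since none has spin two. For non-conformal sectors there are extra trace terms, which leave $\zeta(k)$ unchanged.

We assume that $X$ is admissible and that \textit{either} the sectors sit at two distinct points, at any distance, \textit{or} they have arbitrary profiles whose supports are at least $D/(64n^2)$ apart. Define
\begin{equation}
\ell=\frac{D}{(16n)^5},\qquad N=(40n)^{4n},\qquad k_*=(5n)^7 .
\end{equation}
Call an integer $k\geq1$ \textit{tuned} if $|\zeta(k)|<\ell^{2k}$ or if $\zeta(k)\zeta(k+1)<0$. Our results are as follows.

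\medskip
\noindent\textbf{(I)} \textit{At most $N$ values of $k$ are tuned.}

\medskip
\noindent\textbf{(II)} \textit{Some $k\leq k_*$ has $|\zeta(k)|\geq (D/2k_*)^{2k}$.}
\medskip

Since $D\geq\pi/M_{KK}$ (see below), both are lower bounds in units of the KK scale. Statement (I) bounds the total number of tunings, wherever they lie in the tower. It also correlates infinitely many couplings, because consecutive ones share a sign with at most $N$ exceptions. Statement (II) bounds the order to which two sectors can be sequestered. In string, M- and F-theory we can take $n=12-d$, so all constants depend only on $d$.

\subsection{Counting Fine Tunings}

The idea of the proof is that the curvature condition forces the full KK exchange to differ from massless graviton exchange by an order one amount, at a momentum where only a bounded number of modes matter. Too many tunings would make the contribution of those modes cancel.

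Set $D=1$, and write $|xy|$ for distance and $B_r(x)$ for balls. Admissible spaces satisfy the synthetic curvature condition $\mathrm{RCD}(0,n)$ \cite{EKS,GKMS}, and have discrete spectrum and a continuous heat kernel \cite{JLZ}. We use four standard facts about them:

\smallskip
\noindent(a) Bishop-Gromov comparison \cite{Sturm}: for $r\leq R$, we have $\mu(B_R(x))\leq (R/r)^n\mu(B_r(x))$.

\noindent(b) Laplacian comparison \cite{Gigli}: $\nabla_y^2|py|^2\leq 2n$ in the weak sense.

\noindent(c) The Li-Yau Harnack inequality \cite{LY,GM}: for $t<t'$,
\begin{equation}\nonumber
K_t(x,y)\leq (t'/t)^{n/2}\,e^{|yy'|^2/4(t'-t)}\,K_{t'}(x,y').
\end{equation}
\noindent(d) The spectral gap $\lambda_1\geq\pi^2$ \cite{ZY,CM}.

\medskip
\textit{Counting modes.} Put $y=x$ and $t'=t+1/n$ in (c), and integrate over $y'$. This gives $K_t(x,x)\leq e^{n/4}(1+1/nt)^{n/2}$. For $E\geq n^2$ we choose $t=n/E$ and find
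\begin{equation}\label{weyl}
\sum_{\lambda_j\leq E}\phi_j(x)^2\leq e^{n}K_t(x,x)\leq W(E)\equiv\Big(\frac{5\sqrt E}{n}\Big)^{n},
\end{equation}
using $\sqrt2\,e^{5/4}<5$. Integrating over $x$, there are at most $W(E)$ eigenvalues up to $E$. By Cauchy-Schwarz, also $\sum_{\lambda_j\leq E}|a_j|\leq W(E)$.

\medskip
\textit{The heat kernel between two points.} First, balls satisfy
\begin{equation}\label{balls}
\min(r^n,1)\leq\mu(B_r(p))\leq 4nr .
\end{equation}
The lower bound is (a) with $R=1$. The upper bound is trivial for $r\geq1/2$. For smaller $r$, pick $y$ with $R=|py|\geq1/2$. Then $B_r(p)$ lies in $B_{R+r}(y)\setminus B_{R-r}(y)$, which by (a) has measure at most $1-(\frac{R-r}{R+r})^n\leq4nr$.

Next, let $I_j(t)=\int|py|^{2j}K_t(p,y)\,d\mu(y)$. The heat equation and (b) give $I_j'\leq 2j(n+2j-2)I_{j-1}$, so that $I_j\leq(2t)^j\,n(n+2)\cdots(n+2j-2)$. In particular,
\begin{equation}\label{spread}
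I_1(t)\leq2nt,\qquad\int e^{|py|^2/8t}K_t(p,y)\,d\mu(y)\leq2^{n/2}.
\end{equation}

Now let $r=|pq|>0$. For $y\in B_{r/4}(q)$, (c) gives $K_t(p,q)\leq2^{n/2}e^{r^2/64t}K_{2t}(p,y)$. We average over this ball. Its measure is at least $(r/4)^n$, and by (\ref{spread}) the integral of $K_{2t}(p,\cdot)$ over it is at most $2^{n/2}e^{-9r^2/256t}$. Hence
\begin{equation}\label{far}
K_t(p,q)\leq(8/r)^n\,e^{-r^2/64t}.
\end{equation}

For a lower bound, note from (\ref{spread}) that $K_{t/2}(p,\cdot)$ has at least $4/5$ of its mass in the ball of radius $\sqrt{5nt}$ about $p$. Cauchy-Schwarz and (\ref{balls}) then give
\begin{equation}\nonumber
K_t(p,p)=\int K_{t/2}(p,y)^2d\mu\geq\frac{(4/5)^2}{4n\sqrt{5nt}}\geq\frac{1}{14n^{3/2}\sqrt t}.
\end{equation}
Apply (c) between the times $nt/(n+1)$ and $t$. Since $K_t(p,p)$ decreases with $t$, we obtain
\begin{equation}\label{near}
K_t(p,q)\geq\frac{e^{-1/2}}{14n^{3/2}\sqrt t}\;e^{-(n+1)r^2/4t}.
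\end{equation}

\medskip
\textit{The KK tower is always visible.} For $z>0$, let $\langle\cdot\rangle$ denote the average over $t>0$ with probability density $z^{2n}t^{2n-1}e^{-zt}/(2n-1)!$, and define
\begin{align}
F&=\langle K_t(A,B)\rangle=1+\sum_{j\geq1}a_j\,g(1/\lambda_j),\label{F}\\
g(x)&=\Big(\frac{zx}{1+zx}\Big)^{2n}.\nonumber
\end{align}
Up to normalization, $F$ is a derivative of the spin-two exchange amplitude at momentum transfer $\sqrt z$. The massless graviton alone would give $F=1$. We claim that
\begin{equation}\label{visible}
|F-1|\geq\tfrac12\quad\text{for some }z\text{ with }1\leq z\leq2^{22}n^8 .
\end{equation}

Let $\delta=1/(64n^2)$. Suppose first that the sectors are points with $r\leq\delta$. We have $\langle t\rangle=2n/z$ and $\langle1/t\rangle=z/(2n-1)$. Jensen's inequality applied to (\ref{near}), with $n+1\leq2n-1$ and $14\sqrt{2e}<33$, gives
\begin{equation}
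F\geq\frac{\sqrt z}{33n^2}\,e^{-r^2z/4}.
\end{equation}
At $z=\delta^{-2}$ this is at least $\frac{64}{33}e^{-1/4}>\frac32$.

In the remaining case the supports are at least $\delta$ apart, and (\ref{far}) holds for $K_t(A,B)$ with $r$ replaced by $\delta$. Since $\delta^2/64t+zt/2\geq\delta\sqrt z/6$ and $\langle e^{zt/2}\rangle=4^n$,
\begin{equation}
F\leq(32/\delta)^n\,e^{-\delta\sqrt z/6}.
\end{equation}
At $\sqrt z=2^{11}n^4$ this equals $(2048\,n^2e^{-16n/3})^n$, which is below $\frac12$ for all $n\geq2$. This proves (\ref{visible}), and we fix this $z$ from now on.

Only boundedly many modes matter in (\ref{F}). Set
\begin{equation}
\Lambda=2^{34}n^{10},\qquad m=W(\Lambda)=(5\cdot2^{17}n^4)^n .
\end{equation}
Using $g(1/\lambda)\leq(z/\lambda)^{2n}$ and summing (\ref{weyl}) over dyadic ranges,
\begin{align}
\sum_{\lambda_j>\Lambda}|a_j|\,g(1/\lambda_j)&\leq\sum_{i\geq0}W(2^{i+1}\Lambda)\Big(\frac{z}{2^i\Lambda}\Big)^{2n}\nonumber\\
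&\leq2\Big(\frac{5\sqrt2\,z^2}{n\Lambda^{3/2}}\Big)^{n}<\frac14 .\label{tail}
\end{align}

\medskip
\textit{Proof of (I).} Suppose more than $N$ integers are tuned. By continuity, each tuned $k$ supplies a real $s\in[k,k+1)$ with $|\zeta(s)|<\ell^{2s}$. Note that $N\geq(2n+3)m$. We discard the $k$ below $m$ and keep every $(2n+2)$th of the rest. This leaves $m$ exponents $s_1<\dots<s_m$ with
\begin{equation}\label{exps}
s_1\geq m,\quad s_{i+1}-s_i>2n+1,\quad|\zeta(s_i)|<\ell^{2s_i}.
\end{equation}

Choose nodes $x_1>\dots>x_m\geq1/\Lambda$ which include $1/\lambda_j$ for every nonzero $\lambda_j\leq\Lambda$. We use Descartes' rule of signs for real exponents \cite{BorErd}: a nonzero sum of real powers of $x$ has no more positive zeros than there are sign changes in its coefficients, ordered by exponent. It implies that there is a unique
\begin{equation}
P(x)=\sum_{i=1}^m\alpha_i\,x^{s_i}
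\end{equation}
which agrees with $g$ at the nodes. The key property of $P$ is that, whatever the exponents and nodes,
\begin{equation}\label{squeeze}
0\leq P(x)\leq g(x)\quad\text{for }0\leq x\leq1/\Lambda .
\end{equation}

To see this, consider
\begin{equation}
Q=P/g=z^{-2n}\sum_i\alpha_i\,x^{s_i-2n}(1+zx)^{2n}.
\end{equation}
Expanding the $i$th term gives powers between $s_i-2n$ and $s_i$, whose coefficients all have the sign of $\alpha_i$. By (\ref{exps}) these ranges are disjoint and positive. So $Q(0)=0$, and the coefficients of $Q'$ change sign at most $m-1$ times. Now $Q=1$ at all $m$ nodes, so Rolle's theorem places $m-1$ zeros of $Q'$ in $(x_m,x_1)$, and there can be no other positive zeros. Thus $Q$ rises monotonically from $0$ to $1$ on $[0,x_m]$, which proves (\ref{squeeze}).

In the difference between $F-1$ and $\sum_i\alpha_i\zeta(s_i)$, the modes up to $\Lambda$ drop out exactly. By (\ref{squeeze}) and (\ref{tail}),
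\begin{equation}\nonumber
\Big|F-1-\sum_i\alpha_i\zeta(s_i)\Big|\leq\sum_{\lambda_j>\Lambda}|a_j|\,(g-P)(1/\lambda_j)<\frac14 .
\end{equation}
With (\ref{visible}), this gives the sum rule
\begin{equation}\label{sumrule}
\sum_{i=1}^m|\alpha_i|\,|\zeta(s_i)|>\frac14 .
\end{equation}

It remains to bound the $\alpha_i$. M\"untz's formula \cite{BorErd} states that the distance in $L^2[0,1]$ from $y^{s_i}$ to the span of the other $y^{s_l}$ is
\begin{equation}\nonumber
\frac{1}{\sqrt{2s_i+1}}\prod_{l\neq i}\frac{|s_i-s_l|}{s_i+s_l+1}.
\end{equation}
By (\ref{squeeze}), $P(y/\Lambda)$ has norm at most one, so
\begin{equation}
|\alpha_i|\leq\Lambda^{s_i}\sqrt{2s_i+1}\,\prod_{l\neq i}\Big(1+\frac{2s_i+1}{|s_i-s_l|}\Big).
\end{equation}
Let $\sigma=\lfloor s_i\rfloor\geq m$. Since $|s_i-s_l|\geq5|i-l|$, each factor is at most $1+\sigma/|i-l|$. The product is therefore at most $\binom{\sigma+m}{m}^2\leq16^{s_i}$. Both $\sqrt{2s_i+1}$ and $4m$ are at most $2^{s_i}$, so
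\begin{equation}
|\alpha_i|\leq\frac{(64\Lambda)^{s_i}}{4m}=\frac{\ell^{-2s_i}}{4m}.
\end{equation}
By (\ref{exps}), the left side of (\ref{sumrule}) is then less than $\frac14$. This contradiction proves (I).

\medskip
\textit{Proof of (II).} For consecutive exponents we can approximate $g$ directly. Let $T_J$ be the Chebyshev polynomial of degree $J=2^{15}n^6$, and set
\begin{equation}
\tau(x)=\frac{T_J(1-2x)}{T_J(1+2/z)},\qquad \tilde P=g\,(1-\tau)^{2n}.
\end{equation}
Because $\tau(-1/z)=1$, the function $\tilde P=\sum_k\beta_kx^k$ is a polynomial, and its powers lie in the range $2n\leq k\leq2nJ\leq k_*$. Moreover,
\begin{equation}\nonumber
T_J(1+2/z)=\cosh\big(2J\,\mathrm{arsinh}\,z^{-1/2}\big)\geq\tfrac12e^{J/\sqrt z}\geq\tfrac12e^{16n^2}.
\end{equation}
On $[0,1]$ we thus have $|\tau|\leq2e^{-16n^2}$, which gives $|\tilde P-g|\leq8ne^{-16n^2}g$ and $|\tilde P|\leq2$.

By (d), every $1/\lambda_j$ with $j\geq1$ lies in $[0,1]$. By (\ref{weyl}) and (\ref{tail}), $\sum_j|a_j|g(1/\lambda_j)\leq2m\leq2e^{9n^2}$. It follows that
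\begin{equation}\nonumber
\Big|F-1-\sum_k\beta_k\zeta(k)\Big|\leq16n\,e^{-7n^2}<\frac14,
\end{equation}
so $\sum_k|\beta_k||\zeta(k)|>\frac14$. Markov's inequality \cite{BorErd} says that on $[0,1]$, differentiation increases the sup norm of a polynomial of degree at most $k_*$ by at most a factor $2k_*^2$. Hence $|\beta_k|\leq2(2k_*^2)^k/k!$. If $|\zeta(k)|<(2k_*)^{-2k}$ for all $k\leq k_*$, the sum would be at most $2\sum_{k\geq4}2^{-k}/k!<\frac14$. This proves (II).

\subsection{Examples}

We go through some vacua in order of decreasing spacetime dimension, and then ask how far the bounds could be improved.

In six dimensions, (I) and (II) apply with $n=4$ to any two $(2,0)$ SCFTs of type IIB on K3. They apply with $n=6$ to $(1,0)$ SCFTs at points of an F-theory base, since the base is a measured Gromov-Hausdorff limit of Ricci-flat threefolds whose elliptic fibers collapse \cite{Sz}.

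In five dimensions, they apply with $n=6$ to SCFTs obtained by shrinking divisors to points in M-theory on a Calabi-Yau threefold. Let us revisit the example of \cite{HV}, the orbifold $(T^2)^3/\mathbb{Z}_3$, with a product metric and an SCFT at each of its 27 fixed points. Let $M_i$ be the lightest KK mass on the $i$th torus and put $y_i=e^{-M_i^2t}$. The heat kernel between two fixed points is a product of three factors. The $i$th is $a(y_i)$ if the points agree on that torus, and $b(y_i)$ otherwise, where \cite{BBG}
\begin{align}
a(y)&=\sum_{u,v\in\mathbb{Z}}y^{u^2+uv+v^2},\\
b(y)&=\sum_{u,v\in\mathbb{Z}}e^{2\pi i(u-v)/3}y^{u^2+uv+v^2}=\prod_{r\geq1}\frac{(1-y^r)^3}{1-y^{3r}}.\nonumber
\end{align}
These satisfy $0<b<1<a$. If the points differ on all three tori, then $K_t<1$ and every $\zeta(k)$ is negative.

Suppose instead that they differ only on the first torus, and take $M_2=M_3$, so that $K_t=b(y_1)a(y_2)^2$. As $M_2$ decreases from infinity to zero, $K_t$ increases from $b(y_1)$ to infinity. By (\ref{zeta}) and monotone convergence, $\zeta(k)$ increases continuously and strictly from a negative value to $+\infty$. Therefore \textit{for each $k$ there is exactly one ratio $M_1/M_2$ at which $\zeta(k)=0$}.

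Generically, the $k=1$ term has the size $1/(M_{pl}^3M_{KK}^2)$ estimated in \cite{HV}. We now see that this spin-two coupling can be switched off, at any overall volume. Irreducible mixing is a property of the tower and not of any single operator in it.

In four dimensions, the bounds cover Argyres-Douglas sectors in type IIB on a degenerating Calabi-Yau threefold, with $n=6$. They also cover sectors at singular limits of $G_2$ manifolds, with $n=7$, for which finiteness of the number of topologies is not needed.

Next, the bound in (I) must grow with $n$. Take a product of $n$ circles whose inverse squared radii $u_i$ are distinct numbers in $[1,3/2]$. Place the sectors at points separated by angles $\theta_i\in[\pi/3,2\pi/3]$, so that $\epsilon_i=2\cos\theta_i$ ranges over $[-1,1]$. Then
\begin{equation}
\zeta(k)=\sum_{i=1}^n\epsilon_i\,u_i^{-k}+E_k(\epsilon).
\end{equation}
The remainder is continuous in $\epsilon$ and comes from modes with $\lambda\geq2$, so $|E_k|\leq c\,2^{-k}$ for $k\geq n$, with $c$ depending only on $n$. Consider the equations $\zeta(k_0+l)=0$ for $l=1,\dots,n$. Inverting the Vandermonde matrix $u_i^{-l}$ puts them in the form $\epsilon=\Phi(\epsilon)$, with $|\Phi_i|\leq c'(3/4)^{k_0}$ and $c'$ independent of $k_0$. For large $k_0$, $\Phi$ maps $[-1,1]^n$ to itself and has a fixed point by Brouwer's theorem. So $n$ couplings can vanish simultaneously.

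In particular, no bound independent of the number of extra dimensions exists. Finiteness at fixed $d$ uses the fact that string theory limits this number. The optimal constant in (I) lies between $n$ and $(40n)^{4n}$, and we have not determined it.

Finally, extended sectors do need some separation. If $A$ and $B$ uniformly wrap the two circles of a square $T^2$, each nonconstant Fourier mode averages to zero on one of them, and every $\zeta(k)$ vanishes.

\subsection{Phenomenological Considerations}

In Planck units, the coefficients in (\ref{Lmix}) are $g_k=\zeta(k)M_{pl}^{2k}$. By (I), all but $N$ of them satisfy
\begin{equation}\label{planck}
|g_k|\geq(\ell M_{pl})^{2k}.
\end{equation}
Once $D\geq(16n)^5/M_{pl}$, they have at least Planck strength, as anticipated in \cite{HV}. The scaling with $D$ cannot be improved, since (\ref{weyl}) and (d) give $|\zeta(k)|\leq c_nD^{2k}$ for $k\geq n$. Moving a hidden sector far away in the extra dimensions therefore does not suppress this tower in units of $M_{pl}$.

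Large CFTs make matters worse. Let $X$ be an admissible $n$-dimensional orbifold of volume $V$ containing a point modeled on $\mathbb{R}^n/\Gamma$. Bishop-Gromov comparison at that point gives $V\leq\omega_nD^n/|\Gamma|$, where $\omega_n$ is the volume of the unit ball. In the geometric regime $VM_{pl}^n\geq1$. Suppose that some pair of sectors is sequestered to the extent that $|g_k|<\gamma^{2k}$ for more than $N$ values of $k$. Then (\ref{planck}) requires $\gamma>\ell M_{pl}$, and so
\begin{equation}
|\Gamma|<\omega_n\left((16n)^5\gamma\right)^n .
\end{equation}
Up to conjugation, $O(n)$ has finitely many subgroups of bounded order. Thus \textit{only finitely many types of orbifold singularity are compatible with any given degree of sequestering}.

The bounds also survive bounded warping. For $ds^2=e^{2w}(dx^2+\bar g)$ with $X$ of dimension $n$, the spin-two operator is the Laplacian of $\bar g$ weighted by $e^{(d+n-2)w}$ \cite{BE}. Suppose that this weight varies by at most a factor $\chi$, and that $\bar g$ is within a factor $\chi$ of a smooth metric with $\mathrm{Ric}\geq0$. Then (\ref{balls}) and (d) hold up to constants. By \cite{SC}, the heat kernel is bounded above and below by expressions $c\,e^{-c'|xy|^2/t}/\mu(B_{\sqrt t}(x))$, with constants depending only on $n$ and $\chi$. These give (\ref{weyl}), (\ref{far}) and (\ref{near}) with modified constants, and the proofs use no other geometric input. So (I) and (II) hold with constants depending on $n$ and $\chi$.

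Let us be clear about what has not been shown. We have treated one tower of operators, which is present for every pair of sectors, and not all the couplings of the effective theory. We have not proved that finitely many parameters determine this tower, nor that only finitely many CFTs couple to gravity. Our constants are far too large for numerical use. The statements concern tree level, two-derivative gravity. We expect loops and higher derivative terms to be negligible for any fixed set of coefficients at large volume, but we have not bounded them uniformly. Long throats and orientifold planes also lie outside our assumptions. Since throats are the standard route to sequestering \cite{KMS,BMMP}, it would be valuable to know whether the number of tunings stays bounded as the warping grows.

\end{document}
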